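\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}

\title{\boldmath On the general cosmological solution in Weyl geometry with radiation and scalar waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We obtained the general homogeneous and isotropic solution of quadratic gravity in Weyl geometry for a universe containing radiation and massless scalar waves with an arbitrary spectrum of finite energy. Any spatial curvature is allowed, as are admixtures of fluids with $p=\varepsilon$ and $p=-\varepsilon/3$. The curvature scalar need not be constant, and the energy-momentum tensor need not be traceless. The amplification of the waves by the expansion (stimulated particle creation) is included with its exact back reaction. The scale factor is a ratio of two Fredholm determinants whose kernel is given explicitly by the initial data. If the denominator vanishes first, the universe approaches de Sitter expansion; if the numerator does, it collapses. Every flat expanding universe with radiation is of the first kind. The known constant curvature solutions are a special case, and we extend them to an elementary family containing an arbitrary function.}

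\begin{document}
\maketitle
\flushbottom

\section{Introduction and motivation}

More than a century ago Hermann Weyl proposed a geometry in which the unit of length can be chosen independently at every point \cite{Weyl}. A vector field compares the units at neighboring points, and the simplest gravitational Lagrangian respecting this freedom is quadratic in the curvature.

Berezin, Dokuchaev, Eroshenko and Smirnov \cite{BDES} derived the cosmological equations of this theory and solved them for constant curvature scalar. They found vacuum and radiation universes, with a cosmological term arising as an integration constant. Constant curvature forces the energy-momentum tensor to be traceless, and the general case was left open. Later work introduced phenomenological laws of particle creation and examined their vacuum solutions \cite{BD1,BD2,BD3}. Related models were studied numerically in \cite{GH}.

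Some general solutions are known in Riemannian $R^2$ gravity, which has the same cosmological tensor equations. Clifton's solutions \cite{Clifton} include the flat universe with a single fluid $p=-\varepsilon/3$. Ivanov and Vernov \cite{IV} integrated the flat universe with radiation. In both cases the matter is described by a single constant.

Our motivation is to replace the phenomenological creation law by a field whose quanta are produced by the expansion \cite{Parker,ZS}, while keeping their back reaction. There are then infinitely many degrees of freedom, all coupled through the scale factor. We show that this problem is exactly solvable for every spectrum of finite energy and every spatial curvature. The answer is eq.~\eqref{main} below. To our knowledge, no such solution was known either in Weyl geometry or in $R^2$ gravity.

The tools come from soliton theory. Our equations turn out to be a stationary modified Korteweg--de Vries equation with self-consistent sources, for which Lax representations are known \cite{YeZeng,YaoZeng}. Determinant formulas in inverse scattering are found in \cite{Dyson,TW}, and the local recovery of a potential from an inverse Laplace transform in \cite{Simon}. In cosmology, inverse scattering has been used to reconstruct the scale factor from given scattering data \cite{SF}. The new point here is that the gravitational equations themselves supply these data, in closed form.

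We are concerned with exact properties of the theory and make no comparison with observations.

\section{Weyl geometry}

We use the conventions of \cite{BDES}, with signature $(+,-,-,-)$. The connection is symmetric and is determined by the metric and the Weyl vector $A_\mu$ through
\begin{equation}
\nabla_\lambda g_{\mu\nu}=A_\lambda g_{\mu\nu}\,.
\end{equation}
It does not change under the local conformal transformation
\begin{equation}
g_{\mu\nu}=\Omega^2\hat g_{\mu\nu}\,,\qquad A_\mu=\hat A_\mu+2\frac{\Omega_{,\mu}}{\Omega}\,.
\label{conf}
\end{equation}
Hence $R^\mu{}_{\nu\lambda\sigma}$ and $R_{\mu\nu}$ are invariant, and so is $F_{\mu\nu}=A_{\nu,\mu}-A_{\mu,\nu}$. A semicolon will denote the covariant derivative built from the Christoffel symbols.

\section{Field equations}

The gravitational action is
\begin{equation}
S_{\rm W}=\int\left(\alpha_1R_{\mu\nu\lambda\sigma}R^{\mu\nu\lambda\sigma}+\alpha_2R_{\mu\nu}R^{\mu\nu}+\alpha_3R^2+\alpha_4F_{\mu\nu}F^{\mu\nu}\right)\sqrt{-g}\,d^4x\,.
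\label{SW}
\end{equation}
Only the combination $\gamma=(\alpha_1+\alpha_2+3\alpha_3)/3$ will appear below. We take $\gamma>0$, the sign that gives a positive effective Newton constant in de Sitter space.

The energy-momentum tensor and the Weyl current are defined by
\begin{equation}
\delta S_{\rm m}=-\int\left(\frac12T^{\mu\nu}\delta g_{\mu\nu}+G^\mu\delta A_\mu\right)\sqrt{-g}\,d^4x\,.
\label{dSm}
\end{equation}
They must obey the self-consistency condition of \cite{BDES},
\begin{equation}
2G^\mu{}_{;\mu}=T\,,\qquad T\equiv T^\mu_\mu\,.
\label{self}
\end{equation}
All our matter actions will be exactly invariant under \eqref{conf}. Then \eqref{self} follows from the matter equations of motion. Also, conformal transformations take solutions into solutions, so no generality is lost by choosing a gauge.

\section{Perfect fluid and scalar waves in Weyl geometry}

Let us begin with a fluid $p=w\varepsilon$, $\varepsilon=\varepsilon_0n^{1+w}$, $w>-1$. From the class of actions proposed in \cite{BDES} we select
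\begin{equation}
S_{\rm f}=\int\Big\{-\varepsilon+\lambda_0(u_\mu u^\mu-1)+\lambda_1\big[(nu^\mu)_{;\mu}-\kappa\, nA_\mu u^\mu\big]+\lambda_2X_{,\mu}u^\mu\Big\}\sqrt{-g}\,d^4x\,,
\label{Sf}
\end{equation}
with $2\kappa=(3w-1)/(1+w)$. Put $n=\Omega^{-4/(1+w)}\hat n$ and $u^\mu=\hat u^\mu/\Omega$. Then $\varepsilon\sqrt{-g}$ is invariant, and $nu^\mu\sqrt{-g}$ acquires the factor $\Omega^{2\kappa}$. The derivatives of $\Omega$ cancel in the square bracket, and its remaining powers are absorbed by the multipliers $\lambda_i$. Thus $S_{\rm f}$ is invariant.

For $A_\mu=0$ this is Ray's action \cite{Ray}. The particle number is then conserved, $T^{\mu\nu}$ has the usual form, and
\begin{equation}
G^\mu=\kappa\lambda_1nu^\mu\,,\qquad n\lambda_{1,\mu}u^\mu=-(\varepsilon+p)\,.
\end{equation}
As a check, $2G^\mu{}_{;\mu}=-2\kappa(\varepsilon+p)=\varepsilon-3p$. Radiation has $\kappa=0$ and carries no Weyl current.

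Next consider a massless scalar field $\phi=\hat\phi/\Omega$, minimally coupled to the Weyl geometry:
\begin{equation}
S_\phi=\frac12\int g^{\mu\nu}{\cal D}_\mu\phi\,{\cal D}_\nu\phi\,\sqrt{-g}\,d^4x\,,\qquad {\cal D}_\mu\phi=\phi_{,\mu}+\frac12A_\mu\phi\,.
\end{equation}
This action is invariant because ${\cal D}_\mu\phi=\hat{\cal D}_\mu\hat\phi/\Omega$. For $A_\mu=0$ one has
\begin{equation}
\phi^{;\mu}{}_{;\mu}=0\,,\qquad T_{\mu\nu}=\phi_{,\mu}\phi_{,\nu}-\frac12g_{\mu\nu}\phi_{,\lambda}\phi^{,\lambda}\,,\qquad G^\mu=-\frac12\phi\,\phi^{,\mu}\,.
\label{scalar}
\end{equation}

We do not require $\phi$ to be homogeneous. It is a statistically homogeneous and isotropic ensemble of waves, and the sources of gravity are the averages of $T_{\mu\nu}$ and $G^\mu$. One may also read the average as a sum over a (generally infinite) multiplet of fields, in which case no statistical approximation is involved.

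\section{Cosmology}

\paragraph{The equations.} Let
\begin{equation}
ds^2=a^2(\eta)\left({\cal N}^2d\eta^2-dl^2\right),\qquad A_\mu dx^\mu=A_\eta(\eta)\,d\eta\,,
\end{equation}
where $dl^2$ has constant curvature $k=0,\pm1$. A prime denotes $d/d\eta$, and a dot denotes $d/dt$, with $dt=a{\cal N}d\eta$. The quantity
\begin{equation}
v=\frac1{\cal N}\left(\frac{a'}{a}-\frac{A_\eta}{2}\right)
\end{equation}
is conformal invariant. In the special gauge $A_\eta=0$ it equals $\dot a$.

In this gauge put $U=\ddot a/a=v'/({\cal N}a^2)$ and $V=(v^2+k)/a^2$. The three curvature squares in \eqref{SW} are $12(U^2+V^2)$, $12(U^2+UV+V^2)$ and $36(U+V)^2$, and ${\cal N}a^4UV$ is a total derivative. Therefore, per unit comoving volume and in any gauge,
\begin{equation}
S_{\rm W}=36\gamma\int\left[\frac{v'^2}{\cal N}+{\cal N}(v^2+k)^2\right]d\eta\,.
\end{equation}
We vary $A_\eta$, $a$ and ${\cal N}$, and only afterwards set $A_\eta=0$, ${\cal N}=1$. Using \eqref{dSm} and $\delta v=(\delta a/a)'-\delta A_\eta/2-v\,\delta{\cal N}$, we get
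\begin{equation}
v''=2v(v^2+k)+q\,,\qquad q'=\frac{a^4T}{72\gamma}\,,\qquad v'^2=(v^2+k)^2+2qv-\frac{a^4T^0_0}{36\gamma}\,.
\label{grav}
\end{equation}
Here $q=a^3G^0/(36\gamma)$, and the index $0$ refers to $t$. Since
\begin{equation}
R=-\frac{6}{a^2}\left(v'+v^2+k\right),
\label{R}
\end{equation}
these are the equations of \cite{BDES}. In particular, the first one reads $-6\gamma\dot R=G^0$, so constant curvature means $q\equiv0$.

Now expand $\phi$ in real eigenfunctions of the spatial Laplacian, with eigenvalues $-\omega^2$. Each amplitude obeys $(a^2\phi_\omega')'+\omega^2a^2\phi_\omega=0$, that is,
\begin{equation}
b'=-i\omega b+v\bar b\,,\qquad b=a\left(\omega\phi_\omega+i\phi_\omega'\right).
\label{b}
\end{equation}
The last term mixes positive and negative frequencies and is responsible for particle creation. In the spirit of \cite{ZS}, we introduce three real functions of $\eta$ and $\omega$,
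\begin{equation}
e=\frac{\langle|b|^2\rangle}{72\gamma}\,,\qquad \theta+ij=\frac{\langle b^2\rangle}{72\gamma}\,.
\end{equation}
Let $d\mu(\omega)$ count the modes per unit comoving volume; it may be discrete or continuous. By \eqref{scalar}, the waves contribute $36\gamma\int e\,d\mu$ to $a^4T^0_0$ and $72\gamma\int\theta\,d\mu$ to $a^4T$.

Radiation contributes a constant $36\gamma M$ to $a^4T^0_0$. For the fluids with $w=-1/3$ and $w=1$, the product $a^4\varepsilon$ is proportional to $a^2$ and $a^{-2}$, and $T=2\varepsilon$ and $-2\varepsilon$, respectively. They behave as modes with $\omega=j=0$ and $\theta=\pm e$, so we include them through an atom of $\mu$ at $\omega=0$.

The complete system is
\begin{subequations}\label{sys}
\begin{gather}
v''=2v(v^2+k)+q\,,\qquad q'=\int\theta\,d\mu\,,\qquad a'=va\,,\label{sys1}\\
e'=2v\theta\,,\qquad \theta'=2ve+2\omega j\,,\qquad j'=-2\omega\theta\,,\label{sys2}\\
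v'^2=(v^2+k)^2+2qv-M-\int e\,d\mu\,.\label{sys3}
\end{gather}
\end{subequations}
At $\eta=0$ we allow any data that satisfy \eqref{sys3} and
\begin{equation}
e\geq\sqrt{\theta^2+j^2}\,,\qquad \int e\,d\mu<\infty\,.
\label{data}
\end{equation}
The first inequality holds automatically for the matter just described. It persists because $e^2-\theta^2-j^2$ is conserved by the linear equations \eqref{sys2}. Differentiation shows that \eqref{sys3} persists as well.

These data determine a unique solution. Indeed, the terms with $\omega$ in \eqref{sys2} only rotate the vector $(\theta,j)$. For given $v$, Gronwall's inequality shows that $e\leq e(0,\omega)\exp(2\int|v|\,d\eta)$. It also shows that $(e,\theta,j)$ is locally Lipschitz in $v$ in the supremum norm, with a constant equal to $e(0,\omega)$ times a factor independent of $\omega$. The integrated form of \eqref{sys1} is therefore a contraction for small times.

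Let $[0,\eta_*)$ be the maximal interval of existence. If $v$ is bounded on a finite interval, then so are $\int e\,d\mu$, $q$ and $v'$, and the solution continues. Hence $\eta_*<\infty$ requires $v$ to be unbounded.

We will use two symmetries of \eqref{sys}. Time reversal changes the signs of $\eta,v,q,j$, so it is enough to treat $\eta\geq0$. The second symmetry is the inversion
\begin{equation}
a\to1/a\,,\qquad (v,q,\theta,j)\to-(v,q,\theta,j)\,,
\label{dual}
\end{equation}
which has an analog in General Relativity \cite{Sotkov}.

\paragraph{Integrals of motion.} For complex $z$ with ${\rm Re}\,z>0$ define the components of the Lax matrix,
\begin{subequations}\label{L}
\begin{align}
L_1&=2z^3-z(v^2+k)-\frac z4\int\frac{e\,d\mu}{z^2+\omega^2}\,,\\
L_2&=-2z^2v-\frac q2-\frac14\int\frac{\omega j\,d\mu}{z^2+\omega^2}\,,\\
L_3&=zv'+\frac z4\int\frac{\theta\,d\mu}{z^2+\omega^2}\,.
\end{align}
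\end{subequations}
We may differentiate under the integrals, because $(1+\omega^2)/|z^2+\omega^2|$ is bounded in $\omega$. Equations \eqref{sys1} and \eqref{sys2} give
\begin{subequations}\label{Lax}
\begin{align}
L_1'&=-2zvv'-\frac{zv}2\int\frac{\theta\,d\mu}{z^2+\omega^2}=-2vL_3\,,\\
L_2'&=-2z^2v'-\frac12\int\theta\,d\mu+\frac12\int\frac{\omega^2\theta\,d\mu}{z^2+\omega^2}=-2zL_3\,,\\
L_3'&=2zv(v^2+k)+zq+\frac z2\int\frac{(ve+\omega j)\,d\mu}{z^2+\omega^2}=-2vL_1-2zL_2\,.
\end{align}
\end{subequations}
It follows that
\begin{equation}
\Delta(z)=L_1^2+L_2^2-L_3^2
\label{Delta}
\end{equation}
does not depend on time, for any $z$.

For ${\rm Re}\,z\geq1$ both factors of $|z^2+\omega^2|=|z+i\omega|\,|z-i\omega|$ are at least $1$, and the larger is at least $(|z|^2+\omega^2)^{1/2}$. So each integral term in \eqref{L} is bounded by $\frac14\int e\,d\mu$. Fix a compact time interval in $[0,\eta_*)$. In a half-plane ${\rm Re}\,z\geq z_0$, with $z_0$ large enough, there is then an analytic branch $\sqrt\Delta=2z^3(1+O(z^{-2}))$, and the function
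\begin{equation}
r(\eta,z)=\frac{L_2-L_3}{L_1+\sqrt{\Delta}}=-\frac{v(\eta)}{2z}+O(z^{-2})
\label{r}
\end{equation}
is analytic. The estimate is uniform on the chosen interval.

Write $r=P/S$, with $P=L_2-L_3$ and $S=L_1+\sqrt\Delta$. By \eqref{Lax}, $P'=2zP+2vL_1$ and $S'=-2vL_3$. By \eqref{Delta}, $2(L_1S+L_3P)=S^2-P^2$. Together these give the Riccati equation
\begin{equation}
r'=2zr+v(1-r^2)\,.
\label{Ric}
\end{equation}

\paragraph{The general solution.} We need a standard fact about the Laplace transform. A function that is analytic in a right half-plane and equals ${\rm const}/z+O(z^{-2})$ there is the transform of a function that vanishes for $x<0$ and is continuous and exponentially bounded for $x\geq0$. Applied to $r(0,z)$, this defines
\begin{equation}
\rho(x)=-\frac{v(0)}2+\frac1{2\pi i}\int_{z_0-i\infty}^{z_0+i\infty}\left[r(0,z)+\frac{v(0)}{2z}\right]{\rm e}^{zx}dz\,,\qquad x\geq0\,,
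\label{rho}
\end{equation}
with $\rho(x)=0$ for $x<0$. Note that $\rho$ involves only the initial data.

The linear system associated with \eqref{Ric} is
\begin{equation}
\psi_1'=-z\psi_1+v\psi_2\,,\qquad \psi_2'=z\psi_2+v\psi_1\,.
\label{lin}
\end{equation}
Its solution with initial value $(1,0)$ has the form
\begin{equation}
\psi_1={\rm e}^{-z\eta}+\int_{-\eta}^{\eta}K_1(\eta,x){\rm e}^{-zx}dx\,,\qquad \psi_2=\int_{-\eta}^{\eta}K_2(\eta,x){\rm e}^{-zx}dx\,.
\label{psi}
\end{equation}
Indeed, substitution and integration by parts show that \eqref{lin} holds if
\begin{equation}
(\partial_\eta+\partial_x)K_1=vK_2\,,\quad (\partial_\eta-\partial_x)K_2=vK_1\,,\quad K_1(\eta,-\eta)=0\,,\quad K_2(\eta,\eta)=\frac{v}2\,.
\end{equation}
Integrated along the characteristics, this is a linear Volterra system, and iteration gives a real $C^1$ solution for $|x|\leq\eta<\eta_*$. Integrating the first equation along $x=\eta$, we find for $K_\pm=K_1\pm K_2$
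\begin{equation}
K_\pm(\eta,\eta)=\frac12\int_0^\eta v^2(s)\,ds\pm\frac{v(\eta)}2\,.
\label{diag}
\end{equation}

By \eqref{Ric}, another solution of \eqref{lin} is
\begin{equation}
\chi_1=\exp\left(-z\eta+\int_0^\eta v(s)\,r(s,z)\,ds\right),\qquad \chi_2=r\chi_1\,.
\end{equation}
By \eqref{r}, both ${\rm e}^{z\eta}\chi_1-1$ and ${\rm e}^{z\eta}\chi_2$ have the form ${\rm const}/z+O(z^{-2})$. Hence $\chi_1-{\rm e}^{-z\eta}$ and $\chi_2$ are Laplace transforms of functions that vanish for $x<\eta$.

On the other hand, $(\psi_2(-z),\psi_1(-z))$ solves \eqref{lin} with initial value $(0,1)$. Comparing initial values, we have
\begin{equation}
\chi_1=\psi_1(z)+r(0,z)\,\psi_2(-z)\,,\qquad \chi_2=\psi_2(z)+r(0,z)\,\psi_1(-z)\,.
\end{equation}
Insert \eqref{psi} and use $r(0,z){\rm e}^{zy}=\int\rho(x+y){\rm e}^{-zx}dx$. Uniqueness of the Laplace transform gives, for $|x|<\eta$,
\begin{align*}
K_1(\eta,x)+\int_{-\eta}^{\eta}\rho(x+y)K_2(\eta,y)\,dy&=0\,,\\
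K_2(\eta,x)+\int_{-\eta}^{\eta}\rho(x+y)K_1(\eta,y)\,dy&=-\rho(x+\eta)\,.
\end{align*}
By continuity the same holds at $x=\pm\eta$. The sum and difference are linear equations with a known kernel,
\begin{equation}
K_\pm(\eta,x)\pm\int_{-\eta}^{\eta}\rho(x+y)K_\pm(\eta,y)\,dy=\mp\rho(x+\eta)\,.
\label{GLM}
\end{equation}
Their Fredholm determinants are
\begin{equation}
D_\pm(\eta)=1+\sum_{n=1}^\infty\frac{(\pm1)^n}{n!}\int_{[-\eta,\eta]^n}\det\big[\rho(x_l+x_m)\big]_{l,m=1}^n\,d^nx\,.
\label{D}
\end{equation}
Since $\rho$ is locally bounded, Hadamard's inequality shows that these series converge for every $\eta\geq0$, locally uniformly.

Recall Fredholm's theorem \cite{Fredholm}. If a bounded kernel $h$ has nonzero determinant, the equation $\Gamma(x,y)+\int h(x,s)\Gamma(s,y)ds=h(x,y)$ has a unique bounded solution, equal to the first Fredholm minor divided by the determinant. For $h=\pm\rho(x+y)$, eq.~\eqref{GLM} says that $\Gamma(x,\eta)=-K_\pm(\eta,x)$.

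In \eqref{D} the lower limit may be replaced by any fixed number below $-\eta$, because a row with $x_l<-\eta$ vanishes. So only the upper limit contributes to $D_\pm'$, and termwise differentiation gives exactly the series for the first minor at $(\eta,\eta)$. This series is continuous in $\eta$ by dominated convergence. Thus $D_\pm$ is continuously differentiable, and $D_\pm'/D_\pm=-K_\pm(\eta,\eta)$ as long as $D_\pm\neq0$ and $\eta<\eta_*$. Using \eqref{diag} and $D_\pm(0)=1$, we get
\begin{equation}
D_\pm(\eta)=\left(\frac{a(\eta)}{a(0)}\right)^{\mp1/2}\exp\left[-\frac12\int_0^\eta(\eta-s)\,v^2(s)\,ds\right].
\label{Dv}
\end{equation}
The right-hand side is positive on $[0,\eta_*)$, so neither determinant can have a first zero there. This proves our main result.

\emph{For any $k$ and any initial data satisfying \eqref{sys3} and \eqref{data}, the scale factor is given throughout $0\leq\eta<\eta_*$ by}
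\begin{equation}
\boxed{\;a(\eta)=a(0)\,\frac{D_-(\eta)}{D_+(\eta)}\;}
\label{main}
\end{equation}
\emph{where $D_\pm$ are built from the initial data by \eqref{L}, \eqref{Delta}, \eqref{r}, \eqref{rho} and \eqref{D}.}

The same linear equations \eqref{GLM} determine the matter. For $z=i\omega$ the system \eqref{lin} is eq.~\eqref{b} for the pair $(b,\bar b)$, so
\begin{equation}
b(\eta)=\psi_1(\eta,i\omega)\,b(0)+\overline{\psi_2(\eta,i\omega)}\;\bar b(0)\,,\qquad |\psi_1|^2-|\psi_2|^2=1\,.
\end{equation}
Thus \eqref{psi} gives the Bogoliubov coefficients, with back reaction included. If the initial phases are random ($\theta=j=0$), the occupation of a mode is multiplied by $1+2|\psi_2(\eta,i\omega)|^2$.

\paragraph{The end of the evolution.} Put $z=1$ in \eqref{L} and let $I=\frac14\int e\,d\mu/(1+\omega^2)$. Then $-L_1=v^2+k-2+I$, and $|L_3|\leq|v'|+I$ because $|\theta|\leq e$. Since $L_2$ is real, \eqref{Delta} gives $|L_1|\leq|L_3|+|\Delta(1)|^{1/2}$. The integral $I$ cancels, and at all times
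\begin{equation}
|v'|\geq v^2-C\,,\qquad C=3+|\Delta(1)|^{1/2}\,.
\label{ineq}
\end{equation}

Suppose that $v$ is unbounded. Consider the first moment when $|v|$ reaches a level above both $|v(0)|$ and $\sqrt{2C}$. There $|v|'\geq0$, and \eqref{ineq} implies $|v|'\geq v^2-C\geq v^2/2$ from then on. Therefore $\eta_*<\infty$, and $|v|\to\infty$ monotonically. So $\eta_*$ is finite exactly when $v$ is unbounded.

By \eqref{dual}, it is enough to study $v\to+\infty$. The matter terms in \eqref{sys3} are estimated in three steps.
\begin{enumerate}
\item Since $(\log v)'\geq v-C/v$ on a finite interval, $a=O(v)$.
\item Since $e'\leq2ve$, we have $\int e\,d\mu=O(a^2)=O(v^2)$.
\item Then $|q'|=O(v^2)=O(v')$, so $q=O(v)$.
\end{enumerate}
Now \eqref{sys3} gives $v'^2=v^4+O(v^2)$, that is, $v'=v^2+O(1)$. With $\tau=\eta_*-\eta$, integration yields
\begin{equation}
v=\frac1\tau+O(\tau)\,,\qquad a=\frac{1+O(\tau^2)}{H\tau}
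\end{equation}
for some constant $H>0$. The integral in \eqref{Dv} equals $-\log\tau+{\rm const}+o(1)$. Hence $D_+$ has a simple zero at $\eta_*$, while $D_-(\eta_*)>0$. The inversion \eqref{dual} changes the sign of $\rho$ and interchanges $D_+$ and $D_-$. We conclude that \emph{exactly one of the following cases occurs.}

\begin{itemize}
\item[(i)] \emph{$D_+$ vanishes first, at $\eta=\eta_*$. Then $t\to\infty$, $\dot a/a\to H$ and $R\to-12H^2$, where}
\begin{equation}
H=-\frac{D_+'(\eta_*)}{a(0)D_-(\eta_*)}>0\,.
\label{H}
\end{equation}
\item[(ii)] \emph{$D_-$ vanishes first, at $\eta=\eta_*$. Then the universe collapses at a finite time $t_*$, with $a\sim{\rm const}\,\sqrt{t_*-t}$.}
\item[(iii)] \emph{Neither determinant vanishes. Then $\eta_*=\infty$ and $\dot a$ stays bounded.}
\end{itemize}

With enough radiation, the outcome does not depend on the spectrum. Assume
\begin{equation}
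M>0\quad(k=0)\,,\qquad M>1\quad(k=1)\,,\qquad M>4/3\quad(k=-1)\,.
\label{M}
\end{equation}
Then \eqref{sys3} forbids $v=0$. For $\xi=|v|^{1/2}$, elimination of $q$ gives
\begin{equation}
4\xi^3\xi''=2vv''-v'^2=3v^4+2kv^2-k^2+M+\int e\,d\mu\geq\delta\,(1+\xi^8)
\end{equation}
with some $\delta>0$. So $\xi''\geq\delta/4$, which excludes case (iii) in both time directions. Since $v$ keeps its sign, \emph{every initially expanding universe satisfying \eqref{M} starts from a singularity with $a\sim{\rm const}\,\sqrt{t-t_0}$ and approaches de Sitter expansion at the rate \eqref{H}.}

\paragraph{Elementary solutions.} The simplest illustration is the flat vacuum with $q=0$ and $v(0)=v'(0)=1$. Here $\Delta=4z^6$, $r(0,z)=-1/(2z-1)$ and $\rho=-\frac12{\rm e}^{x/2}$ for $x\geq0$. The solution is de Sitter space, $a\propto1/(1-\eta)$, with $D_+=(1-\eta){\rm e}^{\eta/2}$ and $D_-={\rm e}^{\eta/2}$. Changing the sign of $\rho$ gives $a\propto1-\eta$. This is the flat vacuum solution with $R=0$ found in \cite{BDES}, which is thus the image of de Sitter space under \eqref{dual}.

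There are also elementary solutions with waves. Take any function $c(\omega)\geq0$ on $\omega>0$ (on $\omega\geq1$ if $k=-1$) for which $C_0=\int c\,d\mu$ and $C_2=\int\omega^2c\,d\mu$ are finite. Let $M\geq0$ and put
\begin{equation}
\sigma=k+\frac{C_0}2\,,\qquad N=M+2C_2+2kC_0+\frac34C_0^2\geq0\,,
\end{equation}
\begin{equation}
e=c\,(v^2+\sigma+2\omega^2)\,,\qquad \theta=c\,v'\,,\qquad j=-2\omega c\,v\,,\qquad q=C_0v\,.
\end{equation}
This $q$ equals $-\int j\,d\mu/(2\omega)$, which by \eqref{scalar} is the charge carried by the waves themselves. Substitution reduces the whole system \eqref{sys} to
\begin{equation}
v''=2v(v^2+\sigma)\,,\qquad v'^2=(v^2+\sigma)^2-N\,.
\end{equation}
Condition \eqref{data} holds, since $e\geq0$ and $e^2-\theta^2-j^2=c^2[N+4\omega^2(\sigma+\omega^2)]\geq0$.

The first equation says that $v^2+\sigma\pm v'$ is proportional to $a^{\pm2}$. Writing these two combinations as $-R_0a^2/6$ and $2Q_0/a^2$, we obtain
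\begin{equation}
\dot a^2+k+\frac{C_0}{2}=-\frac{R_0}{12}a^2+\frac{Q_0}{a^2}\,,\qquad R_0Q_0=-3N\,,
\label{Fr}
\end{equation}
\begin{equation}
R=R_0+\frac{3C_0}{a^2}\,,\qquad T=72\gamma C_0\frac{\ddot a}{a^3}\,.
\end{equation}
For example, if $R_0=-12H^2<0$ and $Q_0>0$, the solution that starts from $a=0$ is
\begin{equation}
a^2=\frac{\sqrt{Q_0}}{H}\sinh2Ht-\frac{\sigma}{2H^2}\left(\cosh2Ht-1\right).
\end{equation}
For $c=0$, eq.~\eqref{Fr} gives back the constant curvature solutions of \cite{BDES}. For $C_0>0$ the curvature evolves with $a$, and the trace is in general nonzero. An observer who interprets \eqref{Fr} as a Friedmann equation finds radiation, a cosmological term, and the spatial curvature $k+C_0/2$ in place of $k$.

\section{Conclusions and discussions}

We solved the cosmological equations of Weyl gravity without assuming a constant curvature scalar. The matter consists of radiation, scalar waves with any spectrum of finite energy, and fluids with $p=\varepsilon$ and $p=-\varepsilon/3$. For all three spatial geometries the nonlinear problem reduces to the linear equations \eqref{GLM}, and the scale factor is the ratio of their determinants.

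The emergence of a cosmological term, noticed in \cite{BDES} for constant curvature, persists in this much larger class. In the special gauge, every flat expanding universe with radiation approaches de Sitter expansion. Its effective cosmological constant $3H^2$ is positive and is expressed through the initial data by \eqref{H}.

If the first equation in \eqref{grav} is read as the definition of $q$, the other two are the equations of Riemannian $R^2$ gravity. We allowed any $q(0)$, so our solution applies to that theory too. It contains the flat radiation model of \cite{IV} as the case $k=0$, $e=0$. It contains the $R^2$ fluid model of \cite{Clifton} as the case $k=M=0$ with a single mode $\omega=0$, $\theta=e$.

Two problems remain outside this solution. First, our waves have finite total energy, so the renormalized zero-point contribution and the conformal anomaly are not included. Second, the action \eqref{Sf} admits dust, and in the special gauge it does so without any particle creation, in contrast with the coupling considered in \cite{BD1}. Dust obeys \eqref{grav} but does not have the form \eqref{sys2}, and we have not integrated that case.

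\end{document}
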